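\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qed}{\hspace*{\fill}$\square$\par}

\begin{document}

\title{Polyhedral Reflection Groups and Surfaces with Many Skew Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lines in projective space are called skew if no two of them meet. By a theorem of Miyaoka, a smooth complex surface of degree $d\geq 4$ in $\PP_3$ contains at most $2d(d-2)$ skew lines. We study two pencils of surfaces, of degrees $14$ and $32$, built from the invariants of the octahedron and of the icosahedron. Their general members contain $d(d-2)$ skew lines. In each pencil we find a smooth member with considerably more, namely $216$ and $1440$. The published lower bounds in these degrees are $170$ and $962$. All computations are done by hand.
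\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

This note gives new lower bounds, in two degrees, for the largest number $s(d)$ of skew lines on a smooth surface of degree $d$ in $\PP_3(\C)$. The surfaces come from the octahedron and the icosahedron. Let $\varphi$ and $\psi$ be the binary forms vanishing at the vertices and at the face centres of one of these solids. In the coordinates of [K] they are
$$\begin{array}{c|l|l}
d & \varphi & \psi\\ \hline
14 & uv(u^4-v^4) & u^8+14u^4v^4+v^8\\
32 & uv(u^{10}+11u^5v^5-v^{10}) & u^{20}+v^{20}-228(u^{15}v^5-u^5v^{15})+494u^{10}v^{10}
\end{array}$$
where $d=\deg\varphi\psi$. Write the points of $\PP_3$ as $(x:y)$ with $x,y\in\C^2$, and consider the pencil
$$X_\lambda:\quad \varphi(x)\psi(x)-\varphi(y)\psi(y)
+\lambda\bigl(\psi(x)\varphi(y)-\varphi(x)\psi(y)\bigr)=0 .$$
We prove (theorem 4.1):

\begin{quote}\em
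The surface $X_{-13/27}$ of degree $14$ is smooth and contains $216$ skew lines. The surface $X_{31/64}$ of degree $32$ is smooth and contains $1440$ skew lines.
\end{quote}

Miyaoka [M] proved $s(d)\leq 2d(d-2)$. Equality holds for $d=3,4$ and, as Bonnaf\'e [B] showed recently, for $d=8$. Rams [R] constructed surfaces with $d(d-2)+2$ skew lines, and Boissi\`ere and Sarti [BS] raised this to $d(d-2)+4$ for odd $d\geq 7$. The work closest to ours is that of Yu and Zhu [YZ]. They find additional lines on special members of a pencil of quintics, and they give a smooth surface of degree $10$ with $112$ skew lines. For $d=14$ and $32$ we know of no published improvement on [R]. The numbers compare as follows:
$$\begin{array}{c|ccc}
d & \mbox{[R]} & \mbox{this note} & \mbox{upper bound [M]}\\ \hline
14 & 170 & 216 & 336\\
32 & 962 & 1440 & 1920
\end{array}$$
Both new values exceed $d^2$, and the second is three quarters of Miyaoka's bound. They do not determine $s(14)$ or $s(32)$.

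All our lines are graphs of linear maps $\C^2\to\C^2$. For surfaces $f(x)=f(y)$, such as $X_0$, this description goes back to Segre [S], see also [CHM] and [BS]. In sect.~2 we describe the reflection group $W$ fixing $\varphi$ and $\psi$, and a rotation $h$ moving the solid to a second position. In sect.~3 we show that one member of the pencil contains the graph of $h$, and that this member is smooth. It contains the graphs of several cosets of $W$ and of the double coset $WhW$. The determinant divides each of these sets into two halves, and in sect.~4 we select halves which do not meet.

\section{Notations and conventions}

We work over $\C$ and put
$$\omega=e^{2\pi i/3},\qquad \gamma=e^{2\pi i/8},\qquad \tau=\tfrac12(1+\sqrt5).$$
The space $V=\C^2$ has coordinates $u,v$ and the standard hermitian form. We identify $\PP(V)$ with the unit sphere by
$$z=\frac uv=\frac{\xi_1+i\xi_2}{1-\xi_3}.$$
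Then $U(2)$ acts by rotations. At the point of the sphere in direction $(\xi_1,0,\xi_3)$ we have
\begin{equation}\label{circle}
z-z^{-1}=2\xi_3/\xi_1 .
\end{equation}
For $0\neq x\in V$ let $\sigma_x\in U(2)$ be the reflection which fixes $x$ and acts by $-1$ on $x^\perp$. It induces the half-turn about the point $[x]$. For unitary $g$ we have $g\sigma_xg^{-1}=\sigma_{gx}$.

We fix a regular octahedron or icosahedron inscribed in the sphere. It has $m$ vertices, $n$ faces and rotation group $\Gamma$. We put $d=m+n$ and $e=\gcd(m,n)$:
$$\begin{array}{l|ccccc}
 & m & n & d & e & |\Gamma|\\ \hline
\mbox{octahedron} & 6 & 8 & 14 & 2 & 24\\
\mbox{icosahedron} & 12 & 20 & 32 & 4 & 60
\end{array}$$
In both cases $mn=e|\Gamma|$. The midpoints of the $d-2$ edges, projected to the sphere, are called {\em edge points}. The forms $\varphi,\psi$ have degrees $m,n$. Their product has simple zeros, none of which is an edge point.

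The surface $X_\lambda\subset\PP_3=\PP(V\oplus V)$ does not change if $\varphi$ or $\psi$ is multiplied by a constant. A change of coordinates in $V$, applied to both $x$ and $y$, replaces it by a projectively equivalent surface. So we may place the solid as we like.

For $g\in GL(V)$ let
$$L_g=\{(x:gx):\ 0\neq x\in V\}\subset\PP_3 .$$
Two lines $L_g,L_{g'}$ meet if and only if $gx=g'x$ for some $x\neq0$. An element $\neq 1$ of $SU(2)$ fixes no non-zero vector. Hence
\begin{equation}\label{skew}
1\neq g^{-1}g'\in SU(2)\quad\Longrightarrow\quad L_g\cap L_{g'}=\emptyset .
\end{equation}

\section{The groups}

\subsection{Reflections}

Put
$$W=\{g\in GL(V):\ \varphi\circ g=\varphi,\ \psi\circ g=\psi\}.$$
This is the group no.~12, resp.\ no.~22, of Shephard and Todd [ST]. The following facts are well known. We include their short proof.

\begin{lemm}
a) The group $W$ has order $mn$, lies in $U(2)$ and maps onto $\Gamma$. Its scalars are the $e$-th roots of unity, and $\det W=\{\pm1\}$.

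b) An element of $W$ fixing a vector $x\neq0$ equals $1$ or $\sigma_x$.

c) The differentials $d\varphi,d\psi$ are linearly dependent at $x\neq0$ if and only if $[x]$ is an edge point.
\end{lemm}

Proof. a) The projectivities of $\PP(V)$ permuting the vertices form a finite group containing $\Gamma$. Since $\Gamma$ is a maximal finite subgroup of $PGL(2)$, this group is $\Gamma$. So $W$ maps into $\Gamma$. A scalar $\zeta$ lies in $W$ if and only if $\zeta^m=\zeta^n=1$. Thus $|W|\leq e|\Gamma|=mn$.

Let $[x]$ be an edge point. Then $\sigma_x$ multiplies $\varphi$ and $\psi$ by constants, and evaluation at $x$ shows that these constants are $1$. So $\sigma_x\in W$. The half-turns about the edge points generate $\Gamma$. The reflections belonging to two antipodal points have product $-1$. The icosahedron has three mutually perpendicular edge axes, and three reflections belonging to these axes have product $\pm i$, as the Pauli matrices show. So in both cases the reflections $\sigma_x$ generate a group of order $e|\Gamma|$, which must be $W$.

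b) Such an element is unitary with eigenvalues $1$ and $\pm1$.

c) The Jacobian of $\varphi$ and $\psi$ is a non-zero form of degree $d-2$. At an edge point both differentials are invariant under $\sigma_x$, hence dependent. This accounts for all $d-2$ zeros. \qed

\medskip
We write $W^\pm=\{w\in W:\det w=\pm1\}$. Each of these two sets has $mn/2$ elements.

\subsection{A second position of the solid}

We choose the position of the solid and a subgroup $\Delta\subset\Gamma$ of order $m$ as follows.

\medskip
{\em The octahedron.} Put two face centres at the poles and a vertex in direction $(-\sqrt2,0,1)$. Then there is a face centre in direction $(2\sqrt2,0,1)$. Let $\Delta$ be the dihedral group of order six generated by $z\mapsto\omega z$ and $z\mapsto-1/z$. These maps lift to
$$(u,v)\mapsto(\omega^2u,\omega v),\qquad (u,v)\mapsto(iv,-iu).$$
Both lifts fix the forms
$$A=u^6-v^6,\qquad B=u^3v^3,\qquad C=uv .$$
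With $p=z-z^{-1}$ we have $A/B=p^3+3p$. By (\ref{circle}), $p=-\sqrt2$ at the vertex and $p=1/\sqrt2$ at the face centre. So $A/B$ takes the values $-5\sqrt2$ and $7\sqrt2/4$ there.

\medskip
{\em The icosahedron.} Let the vertices have the directions $(\pm1,0,\pm\tau)$ and their cyclic permutations. The face centres have the directions $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(\pm\tau^2,0,\pm1)$. Let $\Delta$ be the tetrahedral group generated by the cyclic permutation of the coordinates $\xi_j$ and by the changes of two signs. Its binary group in $SU(2)$ fixes the forms [K]
$$A=u^{12}-33u^8v^4-33u^4v^8+v^{12},\quad B=u^2v^2(u^4-v^4)^2,\quad C=u^8+14u^4v^4+v^8 .$$
The zeros of $C$ are the eight points in the directions $(\pm1,\pm1,\pm1)$. With $q=z^2+z^{-2}$ we have
$$\frac AB=\frac{q(q^2-36)}{q^2-4}.$$
By (\ref{circle}), $q=8+2\sqrt5$ at the vertex $(1,0,\tau)$ and $q=16-6\sqrt5$ at the face centre $(\tau^2,0,1)$. So $A/B$ takes the values $22\sqrt5/5$ and $-38\sqrt5/3$ there.

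\medskip
In both cases $A$ and $B$ have no common zero, and $A/B$ is a $\Delta$-invariant function of degree $m=|\Delta|$. Its fibres therefore are the $\Delta$-orbits. The vertices form one such orbit, and so do the face centres outside $\{C=0\}$. Hence we may take
$$\varphi=A+\alpha B,\qquad \psi=C\,(A+\beta B)$$
with $\alpha,\beta$ as in the next table. The table also defines an element $h\in SU(2)$ and gives the number $\lambda_0:=(\beta+\alpha)/(\beta-\alpha)$.
$$\begin{array}{c|cccc}
d & \alpha & \beta & h & \lambda_0\\ \hline
14 & 5\sqrt2 & -7\sqrt2/4 & \mathrm{diag}(i,-i) & -13/27\\
32 & -22\sqrt5/5 & 38\sqrt5/3 & \mathrm{diag}(\gamma,\gamma^{-1}) & 31/64
\end{array}$$
The map $h$ changes the sign of $A$ and fixes $B$ and $C$. So
\begin{equation}\label{h}
\varphi\circ h=-A+\alpha B,\qquad \psi\circ h=C\,(-A+\beta B).
\end{equation}

\begin{lemm}
The group $K:=W\cap h^{-1}Wh$ has image $\Delta$ in $PGL(V)$ and order $me$.
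\end{lemm}

Proof. This group consists of the maps fixing $\varphi,\psi,\varphi\circ h$ and $\psi\circ h$. By (\ref{h}) these are the maps fixing $A,B$ and $C$. The lifts given above show that the image of $K$ contains $\Delta$. It cannot be larger, since it leaves invariant the function $A/B$ of degree $|\Delta|$. The scalars in $K$ are those in $W$. \qed

\section{The pencils}

Let $F_\lambda(x,y)$ be the polynomial defining $X_\lambda$. It is invariant under $W\times W$. For $w\in W$ and $\mu\in\C$ we have
\begin{equation}\label{P}
F_\lambda(x,\mu wx)=\varphi(x)\psi(x)\cdot P_\lambda(\mu^e),
\end{equation}
where
$$P_\lambda(t)=1-t^{d/e}+\lambda\,(t^{m/e}-t^{n/e}).$$
This polynomial has degree $7$, resp.\ $8$, and $P_\lambda(0)\neq0$. We call $\lambda$ {\em regular} if $\lambda^2\neq1$ and all roots of $P_\lambda$ are simple. The value $0$ is regular, hence so are all but finitely many values.

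\begin{prop}
For regular $\lambda$ the surface $X_\lambda$ is smooth.
\end{prop}

Proof. The differentials of $F_\lambda$ with respect to $x$ and $y$ are
\begin{eqnarray*}
d_xF_\lambda&=&(\psi(x)-\lambda\psi(y))\,d\varphi(x)+(\varphi(x)+\lambda\varphi(y))\,d\psi(x),\\
d_yF_\lambda&=&(\lambda\psi(x)-\psi(y))\,d\varphi(y)-(\varphi(y)+\lambda\varphi(x))\,d\psi(y).
\end{eqnarray*}
Assume that both vanish at $(x,y)\neq(0,0)$. Since $\varphi\psi$ has simple zeros, $d(\varphi\psi)$ vanishes only at the origin. For $y=0$ we would have $d_xF_\lambda=d(\varphi\psi)(x)\neq0$. So $y\neq0$, and likewise $x\neq0$.

Suppose that $[x]$ is not an edge point. By lemma 2.1 c), $d_xF_\lambda=0$ gives $\psi(x)=\lambda\psi(y)$ and $\varphi(x)=-\lambda\varphi(y)$. But then
$$d_yF_\lambda=(\lambda^2-1)\,d(\varphi\psi)(y)\neq0 .$$
So $[x]$ is an edge point. Because of $F_\lambda(y,x)=-F_\lambda(x,y)$, the same holds for $[y]$.

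The group $\Gamma$ is transitive on the edge points, so $y=\mu wx$ with $w\in W$ and $\mu\neq0$. The left side of (\ref{P}), as a function of $\mu$, has a multiple zero at this value. As $\varphi(x)\psi(x)\neq0$, the number $\mu^e$ is a multiple root of $P_\lambda$, a contradiction. \qed

\begin{prop}
The parameter $\lambda_0$ is regular, and $X_{\lambda_0}$ contains the lines $L_g$ for all $g\in WhW$.
\end{prop}

Proof. Clearly $\lambda_0^2\neq1$. Up to a constant factor $P_{\lambda_0}$ equals
$$\begin{array}{c|l}
d=14 & 27(1-t^7)-13(t^3-t^4)\\
d=32 & 64(1-t^8)+31(t^3-t^5).
\end{array}$$
Modulo $13$, resp.\ $31$, this is a unit times $1-t^7$, resp.\ $1-t^8$. The reduction has the same degree and simple roots. So $P_{\lambda_0}$ has simple roots.

From (\ref{h}) we get
$$\varphi\psi-(\varphi\circ h)(\psi\circ h)=2(\alpha+\beta)ABC,\qquad
\psi\,(\varphi\circ h)-\varphi\,(\psi\circ h)=2(\alpha-\beta)ABC .$$
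Thus $F_\lambda(x,hx)=2\bigl(\alpha+\beta+\lambda(\alpha-\beta)\bigr)ABC$, which vanishes for $\lambda=\lambda_0$. The assertion for $WhW$ follows from the invariance under $W\times W$. \qed

\section{Skew lines}

\subsection{The general case}

Let $\lambda$ be regular. For each root $t$ of $P_\lambda$ choose $\mu_t$ with $\mu_t^e=t$. By (\ref{P}) the surface $X_\lambda$ contains the two sets of lines
$${\cal F}_t^{\,\pm}=\{L_g:\ g\in\mu_tW^\pm\}.$$
Each of them consists of $mn/2$ lines, that is $24$, resp.\ $120$.

\begin{lemm}
A root $t$ of $P_\lambda$ is determined by each of the two numbers $\mu_t^m$ and $\mu_t^n$.
\end{lemm}

Proof. The equation $P_\lambda(t)=0$ can be written
$$(\mu_t^m+\lambda)(\mu_t^n-\lambda)=1-\lambda^2\neq0 .$$
So each of the two numbers determines the other one. Together they determine $\mu_t^e=t$, because $e=\gcd(m,n)$. \qed

\begin{prop}
For each root $t$ choose one of the two sets ${\cal F}_t^{\,\pm}$. The union of the chosen sets consists of $d(d-2)$ skew lines.
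\end{prop}

Proof. Two lines in the same set are skew by (\ref{skew}). Assume that lines belonging to the roots $t$ and $t'$ meet, say $\mu_twx=\mu_{t'}w'x$ with $x\neq0$. Applying $\varphi$ and $\psi$ gives
$$\mu_t^m\,\varphi(x)=\mu_{t'}^m\,\varphi(x),\qquad \mu_t^n\,\psi(x)=\mu_{t'}^n\,\psi(x).$$
One of $\varphi(x),\psi(x)$ is non-zero, so $t=t'$ by lemma 4.1. The number of lines is $7\cdot24=14\cdot12$, resp.\ $8\cdot120=32\cdot30$. \qed

\subsection{The special cases}

From now on $\lambda=\lambda_0$. Put
$${\cal H}=\{L_g:\ g=w_1hw_2,\ \ w_1,w_2\in W,\ \det w_1=\det w_2\}.$$
By proposition 3.2 these lines lie on $X_{\lambda_0}$.

\begin{lemm}
The set ${\cal H}$ consists of $96$, resp.\ $600$ skew lines.
\end{lemm}

Proof. By lemma 2.2 the double coset $WhW$ has $|W|^2/|K|=mn^2/e$ elements, that is $192$, resp.\ $1200$. They are unitary with determinant $\pm1$, and multiplication by a reflection in $W$ interchanges the two signs. The set ${\cal H}$ corresponds to the half lying in $SU(2)$. Its lines are skew by (\ref{skew}). \qed

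\medskip
It remains to see which of the sets ${\cal F}_t^{\,\pm}$ can be added to ${\cal H}$. We call a root $t$ {\em exceptional} if there is a vector $x\neq0$ with $\sigma_x\in K$ and
\begin{equation}\label{fibre}
\varphi(hx)=\mu_t^m\,\varphi(x).
\end{equation}
By (\ref{h}), and since $\alpha\neq0$, the forms $\varphi\circ h$ and $\varphi$ span the same pencil as $A$ and $B$. So for each $t$ the solutions $[x]$ of (\ref{fibre}) form exactly one $\Delta$-orbit. By lemma 4.1 different roots give different orbits.

\begin{lemm}
There are at most two exceptional roots for $d=14$, and at most one for $d=32$.
\end{lemm}

Proof. If $\sigma_x\in K$, then $[x]$ is fixed by an involution in $\Delta$. In both cases $\Delta$ has three involutions, with six fixed points altogether. For the dihedral group of order six these points form two orbits. For the tetrahedral group they form one orbit. \qed

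\begin{lemm}
If $t$ is not exceptional, then one of the two sets ${\cal F}_t^{\,\pm}$ contains no line meeting a line of ${\cal H}$.
\end{lemm}

Proof. We first consider the single line $L_h$. Assume that it meets $L_g$ and $L_{g'}$, where $g=\mu_tw$ and $g'=\mu_tw'$ with $w,w'\in W$. We claim that $\det w=\det w'$.

There are non-zero vectors $x,x'$ with
$$gx=hx,\qquad g'x'=hx'.$$
Both satisfy (\ref{fibre}), so $[x]$ and $[x']$ lie in one $\Delta$-orbit. After rescaling $x'$ we may assume, by lemma 2.2, that $x'=kx$ with $k\in K$. Put $k'=hkh^{-1}\in W$. Then
$$g'kx=hkx=k'hx=k'gx .$$
So the element $\rho:=w^{-1}k'^{-1}w'k$ of $W$ fixes $x$. By lemma 2.1 b) it equals $1$ or $\sigma_x$.

Suppose $\rho=\sigma_x$. Then $\sigma_x\in W$. Since $h$ and $w$ are unitary and $[hx]=[wx]$, we get
$$h\sigma_xh^{-1}=\sigma_{hx}=\sigma_{wx}=w\sigma_xw^{-1}\in W .$$
So $\sigma_x\in K$ and $t$ is exceptional, contrary to the assumption. Hence $\rho=1$. As $\det k=\det k'$, the claim follows.

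Thus one of the two sets ${\cal F}_t^{\,\pm}$, call it ${\cal F}$, contains no line meeting $L_h$. For $w_1,w_2\in W$ the projectivity $(x:y)\mapsto(w_2^{-1}x:w_1y)$ sends $L_g$ to $L_{w_1gw_2}$. If $\det w_1=\det w_2$, it maps ${\cal F}$ onto itself. So no line of ${\cal F}$ meets $L_{w_1hw_2}$. \qed

\begin{theo}
The surface $X_{-13/27}$ of degree $14$ and the surface $X_{31/64}$ of degree $32$ are smooth. They contain $216$, resp.\ $1440$ skew lines. In particular
$$s(14)\geq216,\qquad s(32)\geq1440 .$$
\end{theo}

Proof. The surfaces are smooth by propositions 3.1 and 3.2. For each root $t$ which is not exceptional take the set given by lemma 4.4, and add the set ${\cal H}$. By proposition 4.1 and lemmas 4.2 and 4.4 no two of these lines meet. Lemma 4.3 leaves at least the following numbers of roots and lines:
$$\begin{array}{c|ccc|c}
d & \mbox{roots used} & \mbox{lines per root} & |{\cal H}| & \mbox{total}\\ \hline
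14 & 7-2 & 24 & 96 & 216\\
32 & 8-1 & 120 & 600 & 1440
\end{array}$$
\qed

\section{Comments}

1) The exact values remain open. Together with [M] we have only
$$216\leq s(14)\leq336,\qquad 1440\leq s(32)\leq1920 .$$
We have not determined all lines on the two surfaces, nor shown that our sets are the largest skew sets on them.

\medskip
2) With the forms of the introduction both surfaces are defined over $\mathbb{Q}$. The irrational numbers in sect.~2.2 come only from the choice of coordinates in which $h$ is diagonal.

\medskip
3) The construction needs two things. All reflections in $W$ have order two, so half of each coset can be kept. Moreover the vertices, and the face centres outside $\{C=0\}$, each form a single orbit of $\Delta$. This is why the graph of $h$ imposes only one condition on $\lambda$. We know of no infinite series with both properties, and the method gives no information on $s(d)/d^2$ for $d\to\infty$.

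\section{References}

\noindent
\begin{tabular}{lp{12cm}}
B & Bonnaf\'e, C.: The Maschke octic contains 96 pairwise disjoint lines. arXiv:2601.00033 (2026)\\
BS & Boissi\`ere, S., Sarti, A.: Counting lines on surfaces. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6, 39--52 (2007)\\
CHM & Caporaso, L., Harris, J., Mazur, B.: How many rational points can a curve have? In: The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 13--31 (1995)\\
K & Klein, F.: Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade. Teubner, Leipzig (1884), part I, ch.~2\\
M & Miyaoka, Y.: The maximal number of quotient singularities on surfaces with given numerical invariants. Math. Ann. 268, 159--171 (1984)\\
R & Rams, S.: Projective surfaces with many skew lines. Proc. Amer. Math. Soc. 133, 11--13 (2005)\\
S & Segre, B.: On arithmetical properties of quartic surfaces. Proc. London Math. Soc. (2) 49, 353--395 (1947)\\
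ST & Shephard, G.C., Todd, J.A.: Finite unitary reflection groups. Canad. J. Math. 6, 274--304 (1954)\\
YZ & Yu, X., Zhu, Z.: A smooth quintic surface with 85 lines and Picard number 43. arXiv:2609.26862 (2026)
\end{tabular}

\end{document}
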